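\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
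\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title{Logarithmic $G$-structures on minimal pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify projective simple normal crossing pairs $(X,\Delta)$ with $K_X+\Delta$ semiample whose logarithmic tangent bundle reduces to a proper connected irreducible subgroup $G\subset GL_n(\C)$ containing the homotheties, other than the conformal symplectic group. By log abundance, the hypothesis on $K_X+\Delta$ is equivalent to nefness. The $G$-structure is always flat and the boundary is toroidal. Up to a finite \'etale cover, $X\setminus\Delta$ is a torus bundle over an abelian variety, a finite-volume quotient of a bounded symmetric domain $\cD$, or a torus bundle over a family of abelian varieties over a quotient of a smaller domain $\cD_0$. The domains $\cD_0$ that occur are the boundary components of $\cD$ and, when $\cD$ is not of tube type, also the disc. Nothing is assumed about torsion, curvature, residues or metrics.
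\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Holomorphic conformal structures belong to a family of geometries, one for each irreducible compact Hermitian symmetric space of rank at least two, which are defined by a reduction of the tangent bundle to an irreducible linear group. Kobayashi and Ochiai \cite{KO81,KO82} showed that a compact K\"ahler--Einstein manifold with such a reduction is uniformized by the compact model, by affine space, or by the dual bounded domain. The underlying problem is whether the reduction alone forces a uniformization. For uniruled manifolds this was settled by Ye \cite{Ye} in the conformal case and by Hwang and Mok \cite{HM} for every irreducible reductive group. For minimal manifolds, Jahnke and Radloff treated conformal threefolds \cite{JR05} and flat conformal structures in all dimensions \cite{JR18}.

Noncompact locally symmetric varieties enter the picture once a boundary is allowed, because their geometric structure extends to the logarithmic tangent bundle of a toroidal compactification. Druel and Lo Bianco \cite{DLB} and Druel \cite{Dr} described the pairs for which this bundle, or its normalization, is numerically flat. Deng \cite{De} and Chowdhury, Costantini and Patel \cite{CCP} characterized noncompact ball quotients by stability and an equality of Chern numbers. Corr\^ea and Massarenti \cite{CM} studied logarithmic conformal structures when $K_X+\Delta$ is not nef, and when $K_X+\Delta\equiv0$ under hypotheses on a complete Ricci-flat metric. The present article treats minimal pairs of every Kodaira dimension, for all the groups considered by Hwang and Mok.

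Let $V=\C^n$, and let $G\subsetneq GL(V)$ be a connected reductive subgroup which contains the homotheties and acts irreducibly. We say that $G$ is of \emph{Hermitian type} if it is the linear isotropy group of an irreducible compact Hermitian symmetric space of rank at least two. In that case $\cD\subset V$ denotes the dual bounded domain. The conformal symplectic group $CSp(V)$ leads to logarithmic symplectic pairs (Lemma~\ref{lem:symp}) and is set aside. The first result is the classification for all other groups.

\begin{theorem}\label{thm:main}
Let $(X,\Delta)$ be a complex projective simple normal crossing pair such that $T_X(-\log\Delta)$ has a holomorphic reduction to $G\ne CSp(V)$. Suppose that $K_X+\Delta$ is semiample, of Iitaka dimension $d$. Then the universal cover of $U:=X\setminus\Delta$, with its $G$-structure, is isomorphic to a convex domain $\Omega\subset V$ with the constant $G$-structure. After replacing $U$ by a finite \'etale cover, one of the following holds.
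\begin{enumerate}
\item $d=0$, $\Omega=V$, and $U$ is a principal $(\C^*)^r$-bundle over an abelian variety.
\item $d=n$, the group $G$ is of Hermitian type, $\Omega=\cD$, and $U$ has finite volume.
\item $0<d<n$, the group $G$ is of Hermitian type, and $\Omega=\cD_0\times\C^g\times\C^r$, where $\cD_0\subset\C^d$ is a bounded symmetric domain. The variety $U$ is a principal $(\C^*)^r$-bundle over a smooth family of $g$-dimensional abelian varieties over a finite-volume quotient of $\cD_0$, and $(\cD_0,g,r)$ appears in the following table.
\end{enumerate}
$$
\begin{array}{l|l|l|l}
\cD&\cD_0&g&r\\ \hline
\mathrm I_{p,q},\ 2\le p\le q&\mathrm I_{p-k,q-k},\ 0<k<p&k(p+q-2k)&k^2\\
&\text{disc}^*,\ \text{if }p<q&p+q-2&(p-1)(q-1)\\
\mathrm{II}_p,\ p\ge5&\mathrm{II}_{p-2k},\ 0<2k\le p-2&2k(p-2k)&k(2k-1)\\
&\text{disc}^*,\ \text{if $p$ is odd}&2(p-2)&(p-2)(p-3)/2\\
\mathrm{III}_p,\ p\ge2&\mathrm{III}_{p-k},\ 0<k<p&k(p-k)&k(k+1)/2\\
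\mathrm{IV}_n,\ n\ge5&\text{disc}&n-2&1\\
E_6\ (n=16)&\mathrm I_{1,5}&10&1\\
&\text{disc}^*&10&5\\
E_7\ (n=27)&\mathrm{IV}_{10}&16&1\\
&\text{disc}&16&10
\end{array}
$$
Conversely, cases \textup{(1)} and \textup{(2)} and all rows of the table occur.
\end{theorem}

By the log abundance theorem of the recent preprints \cite{OAI} and \cite[Theorem~1.1]{HJL}, one may replace ``semiample'' by ``nef''. These preprints are not used anywhere else.

The unstarred rows are the proper positive-dimensional boundary components of $\cD$. The starred rows occur exactly when $\cD$ is not of tube type, and they do not come from a boundary component. For example, the Iitaka dimensions of minimal pairs with an $E_6$-structure are exactly $0,1,5,16$. For conformal structures with $n\ge3$ they are $0,1,n$. Since $r>0$ in every row, case (3) requires a nonempty boundary.

The second result describes the boundary. Let $S$ be the compact dual of $\cD$ if $G$ is of Hermitian type, and let $S=V$ otherwise.

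\begin{theorem}\label{thm:boundary}
In the situation of Theorem~\ref{thm:main}, each point of $\Delta$ is the origin of coordinates in which $\Delta=\{z_1\cdots z_k=0\}$ and the multivalued uniformizing map to $\Omega\subset S$ is
$$
z\longmapsto\exp\Bigl(\sum_{i\le k}\log z_i\cdot N_i\Bigr)\,\psi(z_{k+1},\dots,z_n).
$$
Here the $N_i$ are commuting nilpotent infinitesimal automorphisms of the $G$-structure of $S$, linearly independent at $\psi(0)$, and $\psi$ parametrizes a transversal to their orbits.
\end{theorem}

The use of the Iitaka fibration together with an Arakelov-type inequality comes from \cite{JR18,Dr} and \cite{VZ}, and the passage from Higgs bundles to period maps is Simpson's \cite{Si88}. The difficulty is that the structure is not known to be flat and its residues are not known to be nilpotent, so no Chern class identity is available at the outset. We first show that the general Iitaka fiber is homogeneous under a nilpotent algebra of Killing fields. A slope estimate then makes the fibration compatible with a grading of $V$ by an element of the Lie algebra of $G$. Applied to the normal cones of the boundary, this grading shows that the residues are nilpotent. A degree count identifies the Hodge bundles of the fibration with a bundle associated with the $G$-structure, and mixed Hodge theory gives flatness.

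Section~\ref{sec:setup} introduces the canonical connections and the models. Sections~\ref{sec:fibers} and~\ref{sec:base} study the fibers and the base of the Iitaka fibration. Section~\ref{sec:residues} treats residues and Hodge bundles. Section~\ref{sec:class} proves Theorem~\ref{thm:main}, and Section~\ref{sec:boundary} proves Theorem~\ref{thm:boundary} and gives two examples.

\section{Logarithmic \texorpdfstring{$G$}{G}-structures, connections and models}\label{sec:setup}

\begin{definition}
Set $E:=T_X(-\log\Delta)$. A \emph{logarithmic $G$-structure} is a holomorphic principal $G$-subbundle $\cP$ of the frame bundle of $E$. We write $\cP(R)$ for the vector bundle associated with a $G$-module $R$.
\end{definition}

Throughout, $A:=K_X+\Delta$ is semiample, $f:X\to Y$ is the fibration it defines, $d=\dim Y$, and $H$ is a very ample divisor. Divisors and their pull-backs are denoted by the same letter. Every finite \'etale cover of $U$ has a projective simple normal crossing compactification whose logarithmic tangent bundle is the pull-back of $E$: normalize $X$ in the cover and take a toroidal resolution. Such a \emph{logarithmic cover} inherits all our hypotheses.

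By the theorem of Cartan and Kobayashi--Nagano \cite{KNa}, there are three possibilities for the Lie algebra $\fg$ of $G$. Its first prolongation may vanish, and then we call $G$ of \emph{affine type}. Or $G$ is of Hermitian type; then $\fs=V\oplus\fg\oplus V^\vee$ is the simple Lie algebra of $\Aut^0(S)$, the space $V$ is an open cell of $S$, and the constant $G$-structure of $V$ extends to an invariant structure on $S$. Or $G=CSp(V)$ with $n\ge4$.

\begin{lemma}\label{lem:symp}
If $G=CSp(V)$, then $d=0$ and a finite \'etale cover of $X$ carries a closed nondegenerate logarithmic $2$-form.
\end{lemma}

\begin{proof}
The structure is a nondegenerate $\sigma\in H^0(\Omega^2_X(\log\Delta)\otimes\mathcal L^{-1})$, where $\mathcal L^{n/2}=\OO_X(A)$. For $s\in H^0(\mathcal L^m)$, the form $s^{1/m}\sigma$ is logarithmic on a resolution of the cyclic cover, hence closed \cite{Del71}. For two nonzero sections this gives $d(s_1/s_2)\wedge\sigma=0$. As $n\ge4$, the ratio is constant, so the semiample bundle $\mathcal L$ is torsion.
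\end{proof}

From now on $G\ne CSp(V)$.

\subsection*{Canonical connections}
Put $\fg_\circ=\fg$ in affine type and $\fg_\circ=\fg\cap\mathfrak{sl}(V)$ in Hermitian type. Skew-symmetrization $V^\vee\otimes\fg_\circ\to\wedge^2V^\vee\otimes V$ is injective. Fix a $G$-equivariant left inverse $\Pi$; in Hermitian type, take the one with the same kernel as Kostant's codifferential.

A \emph{scale} is a nowhere vanishing section of some $\OO_X(mA)$ over $f^{-1}(O)$, with $O\subset Y$ open in the analytic topology. A local frame $e:V\otimes\OO\to E$ of $\cP$ is \emph{normalized} if the scale takes the value $1$ on it. Its structure function $c$ is defined by $[e(u),e(v)]=e(c(u,v))$. The formula
\begin{equation}\label{eq:gamma}
\gamma=\Pi(c)\in V^\vee\otimes\fg_\circ
\end{equation}
defines a logarithmic connection on $\cP$ over $f^{-1}(O)$, which we call \emph{distinguished}. In affine type it does not depend on the scale and is global.

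In Hermitian type the distinguished connections are Weyl connections, and we use the following facts \cite{Oc}, \cite[\S\S1.6, 5.1, 5.2]{CS}. Multiplying the scale by a unit $u$, necessarily pulled back from $O$, changes $\gamma(v)$ by $[v,\Upsilon]$, where $\Upsilon$ is a constant multiple of $d\log u$. The normal Cartan connection is
\begin{equation}\label{eq:cartan}
\omega(v)=v+\gamma(v)+\mathsf P(v)\in\fs,
\end{equation}
where $\mathsf P\in V^\vee\otimes V^\vee$ is a $G$-equivariant linear function of the curvature of $\gamma$. A change of scale acts on $\omega$ by the gauge transformation $\exp\Upsilon$. All these expressions are holomorphic in a logarithmic frame. Hence $\omega$ is a logarithmic Cartan connection on $(X,\Delta)$ in the sense of \cite{BDM}. Its adjoint bundle has a logarithmic connection, and a filtration with graded bundle $\cP(\fs)$. In affine type we put $\fs=V\rtimes\fg$ and $\mathsf P=0$.

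\begin{lemma}\label{lem:chern}
Let $\mathcal E$ be a vector bundle with a logarithmic connection, not necessarily flat, on a projective simple normal crossing pair of dimension $k\ge2$. Suppose that every generalized eigenbundle of a residue with nonzero eigenvalue has $H$-degree zero. Then $\ch_2(\mathcal E)\cdot H^{k-2}=0$.
\end{lemma}

\begin{proof}
We may restrict to a general complete intersection surface, with boundary curves $C_i$ and residues $R_i$. Up to sign, the Atiyah class $\mathrm{at}(\mathcal E)$ is the image of $(R_i)$ under the connecting map of the residue sequence \cite[Appendix~B]{EV}. This map is Serre dual to restriction to the $C_i$. So $\ch_2(\mathcal E)$ is a multiple of $\sum_i\int_{C_i}\mathrm{tr}(R_i\circ\mathrm{at}(\mathcal E|_{C_i}))$. The subbundles $\ker(R_i-a)^j$ filter the generalized eigenbundle $\mathcal E_{i,a}$, and $R_i$ is the scalar $a$ on the quotients. Thus the $i$-th integral is a multiple of $\sum_aa\deg\mathcal E_{i,a}=0$.
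\end{proof}

\subsection*{Positivity and Hodge theory}
Slopes are taken with respect to products of nef classes. Harder--Narasimhan filtrations exist for such classes and are compatible with tensor products \cite{GKP}. For a projective log canonical pair $(Z,B)$ we use two results.
\begin{enumerate}
\item[(P1)] If $K_Z+B$ is pseudoeffective, every quotient of the orbifold cotangent sheaf has nonnegative degree (\cite{CP}, applied on a log resolution).
\item[(P2)] If $K_Z+B$ is nef and big, this sheaf is semistable with respect to $K_Z+B$ \cite{GT}.
\end{enumerate}
Let $\VV$ be a polarized complex variation of Hodge structure on $U$ with unipotent local monodromy. Let $(\gr\VV,\theta)$ be the graded Higgs bundle of its canonical extension. The flat connection is $\nabla^h+\theta+\theta^*$, where $\nabla^h$ is the Chern connection of the Hodge metric.
\begin{enumerate}
\item[(H1)] If $\cS\subset\gr\VV$ is a saturated Higgs subsheaf, the Hodge metric induces a singular metric on $\det\cS^\vee$ with positive curvature current. If this current vanishes on a dense Zariski open set, then $\cS$ is invariant there under $\nabla^h$ and $\theta^*$ \cite{Si88,Zu,Br}.
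\item[(H2)] Let $\varrho=1-\log|s_\Delta|^2\ge1$, where $s_\Delta$ defines $\Delta$. If $\VV$ has at most three consecutive Hodge degrees, local sections of $\gr\VV$ have Hodge norm $O(\varrho)$. This follows from \cite[Theorem~5.21]{CKS}, since the centered monodromy weights are at most $2$.
\item[(H3)] If $\VV$ is defined over $\Q$, then $H^*(U,\VV)$ has a mixed Hodge structure compatible with cup products. Its Hodge filtration is computed by the logarithmic de Rham complex, whose spectral sequence degenerates at $E_1$ \cite{Sa}.
\end{enumerate}

\subsection*{The models}

\begin{proposition}\label{prop:models}
Cases \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} and all rows of its table occur.
\end{proposition}

\begin{proof}
Abelian varieties give case (1). In the other cases we realize $\Omega$ as the domain of a connected mixed Shimura datum \cite[Chapters~2 and~4]{Pi} whose group acts through $\Aut^0(S)$.

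Let $\cD_0$ be $\cD$ or a boundary component of $\cD$. Take a $\Q$-form of $\Aut^0(\cD)$ whose rational rank equals its real rank, so that $\cD_0$ may be assumed rational. In the realization of $\cD$ as a Siegel domain of the third kind, the associated boundary datum has domain $\cD_0\times\C^g\times\C^r\subset V$ \cite[III.4]{AMRT}.

For a starred row, let $\beta^\vee$ be the coroot of a long root occurring in $V$. The element $2\,\mathrm{id}_V-\beta^\vee$ of $\fg$ defines a parabolic subalgebra of $\fs$. Under the $\mathfrak{sl}_2$ of that root, its nilradical is $(\C^2)^{\oplus g}\oplus\C^r$, with $\C^r$ central. A Chevalley basis defines the corresponding unipotent group $N$ over $\Q$. Then $GL_2\ltimes N$, with $GL_2$ acting on $\C^r$ by the determinant, gives the required datum.

For a suitable neat arithmetic group $\Gamma$, the variety $\Gamma\backslash\Omega$ has a projective toroidal compactification $(X,\Delta)$ with simple normal crossings \cite[Chapters~6 and~9]{Pi}. Near a boundary point, $X$ is a relative torus embedding of a quotient $U_1(\Z)\backslash U_1(\C)\Omega$, where $U_1$ is an abelian unipotent group acting on $S$. The $G$-structure of $S$ is invariant under the torus $U_1(\C)/U_1(\Z)$, so it extends to $T_X(-\log\Delta)$. For the same reason, $K_X+\Delta$ is the canonical extension of the homogeneous bundle $K_\Omega$. This bundle is a positive rational power of the pull-back of $K_{\cD_0}$. Therefore $K_X+\Delta$ is the pull-back of an ample $\Q$-divisor on the Baily--Borel compactification of the base.
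\end{proof}

\section{Killing fields along the Iitaka fibers}\label{sec:fibers}

In this section $d<n$. Let $\cF\subset E$ be the saturated subsheaf of fields tangent to the fibers of $f$. Let $Y^\circ\subset Y$ be a smooth dense open set over which the pair has relative simple normal crossings, and put $U^\circ=U\cap f^{-1}(Y^\circ)$.

\begin{proposition}\label{prop:fiber}
Every fiber $(F,\Delta_F)$ over $Y^\circ$ is a locally trivial bundle of toric pairs over a finite \'etale quotient of an abelian variety.
\end{proposition}

\begin{proof}
This is clear if $k=\dim F$ equals $1$. Let $k\ge2$, and let $Z$ be $F$ or a component of $\Delta_F$, with its induced boundary $\Delta_Z$. Then $K_Z+\Delta_Z\equiv0$, so $T_Z(-\log\Delta_Z)$ is semistable of degree zero by (P1). The same holds for $E|_Z$, which is an iterated extension of this bundle and trivial bundles. Hence every direct summand of $E|_Z$ has degree zero.

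A distinguished connection restricts to a logarithmic connection on $E|_F$. By Lemma~\ref{lem:chern}, $\ch_2(T_F(-\log\Delta_F))\cdot H^{k-2}=0$. So $T_F(-\log\Delta_F)$ is numerically flat \cite[Theorem~2]{Si92}. Pairs with numerically flat logarithmic tangent bundle have the stated form by \cite[Corollary~1.7]{DLB}.
\end{proof}

Let $O\subset Y^\circ$ be a small ball. The pair is topologically trivial over $O$. So $f^{-1}(O)$ has a finite \'etale cover whose fibers are toric bundles, with structure group $T=\C^r/\Z^r$, over abelian varieties of some dimension $g$. Toric pairs are rigid, so the relative Albanese map makes the interior of this cover a principal $T$-bundle over a family of abelian varieties. By the Appell--Humbert theorem with parameters, the universal cover of $U\cap f^{-1}(O)$ is $O\times\C^g\times\C^r$, and a finite-index subgroup $\Lambda$ of the deck group acts by maps
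\begin{equation}\label{eq:deck}
\delta(y,z,w)=\bigl(y,\ z+p_\delta(y),\ w+l_\delta(y)z+q_\delta(y)\bigr)
\end{equation}
with holomorphic coefficients.

Each $\delta$ lies on a flow $\delta^t$ of the same form, polynomial in $t$. This flow does not depend on the coordinates: two admissible systems differ by a fiberwise polynomial map, and polynomial flows which agree at integer times coincide. Thus the complexified Malcev algebra $\fn$ of $\Lambda$ acts by vector fields. It is unchanged when $\Lambda$ is replaced by a finite-index subgroup. We obtain a local system of Lie algebras on $U^\circ$, defined over $\Q$, with a central extension
$$
0\to\ft\to\fn\to W\to0 .
$$
Here $\ft$ is the Lie algebra of $T$. The quotient $W$ is the first homology of the abelian varieties, a variation of Hodge structure of weight $-1$ polarized by $H$. Put $\cW^0=F^0W$ and $\cH=(W\otimes\OO)/\cW^0$.

The following properties are read off from \eqref{eq:deck}. The fields of $\fn$ span $\cF$, and
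\begin{equation}\label{eq:vertical}
0\to\ft\otimes\OO\to\cF\to\cH\to0
\end{equation}
is exact on $U^\circ$. Evaluation at $x\in U^\circ$ is injective on $\fn_\R$. Its kernel $\fa_x\subset\fn$ projects isomorphically onto $\cW^0_x$. Since $[\fa_x,\fa_x]\subset\fa_x\cap\ft=0$, the bracket $\wedge^2W\to\ft$ is a morphism of Hodge structures if $\ft$ is given type $(-1,-1)$. Moreover
\begin{equation}\label{eq:c}
\fc:=\overline{\fa_x}\oplus\ft
\end{equation}
is an abelian subalgebra whose fields frame $\cF$ near $x$. Finally, let $u\in\fa_x$. Its \emph{linear part} at $x$ maps $E_x$ into $\cF_x$. Up to sign, it induces the Higgs field $\theta(\cdot)u:E_x/\cF_x\to\cH_x$, and its restriction to $\cF_x$ is $[u,\cdot]:\cF_x\to\cH_x\to\ft$.

\begin{proposition}\label{prop:killing}
The fields of $\fn$ preserve the $G$-structure and every scale. The local system $\fn$, its action by vector fields, and the variation $W$ extend to $U$.
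\end{proposition}

\begin{proof}
A $G$-structure with a scale is a reduction to the reductive group $\{a\in G:(\det a)^m=1\}$, so it is defined by a tensor field $\sigma$ of $E$. Express $\sigma$ in the logarithmic frame $\partial_y,\partial_z,\partial_w$. Its coefficients are constant on the compact toric fibers, so they depend only on $(y,z)$. The Jacobian matrices of \eqref{eq:deck} are unipotent triangular, with entries affine in $z$. Invariance under $\Lambda$ therefore implies that $\sigma$ has polynomial growth in $z$, and so is polynomial in $z$. Then $(\delta^t)^*\sigma$ is polynomial in $t$ and equals $\sigma$ for $t\in\Z$. It equals $\sigma$ for all $t$.

Consequently the fields of $\fn$ preserve the distinguished connections. A local infinitesimal automorphism of an analytic connection on a simply connected manifold extends globally \cite[Theorem~VI.6.3]{KNo}. So these fields extend to a small ball around any point of $U$. As $\fn_\R$ acts faithfully, $\fn$ has no monodromy on the intersection of this ball with $U^\circ$. The period map of $W$ takes values in a bounded domain, so it extends too.
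\end{proof}

The monodromy of $\ft$ preserves a complete fan and is finite. After a logarithmic cover we may therefore assume that $\ft$ is constant, and that the monodromy of $W$ preserves a unimodular lattice and is trivial modulo $3$. We call such a pair \emph{prepared}. Then $W$ has unipotent local monodromy, and $\cW^0$ and $\cH$ will denote the canonical extensions to $X$. The finite monodromy of $W$ along a general fiber is trivial. Hence the interior of that fiber is a principal $T$-bundle over an abelian variety, and $\theta$ factors through $E/\cF$.

\begin{corollary}\label{cor:zero}
If $d=0$, then case \textup{(1)} of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
The fields of $\fc$ are complete, commute, and frame the tangent bundle of the universal cover. They identify it with a vector space on which the $G$-structure is translation invariant.
\end{proof}

\section{The base and the Harder--Narasimhan filtration}\label{sec:base}

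In this section $0<d<n$ and the pair is prepared. Let $\cM$ be the Siegel modular variety of genus $g$ and level $3$, and let $\cM^*$ be its Baily--Borel compactification. The period map of $W$ extends to a morphism $X\to\cM^*$ \cite{Bo}. By the nilpotent orbit theorem, it sends each open stratum of $(X,\Delta)$ into a single stratum. The class $M:=c_1(\cW^0)=-c_1(\cH)$ is the pull-back of an ample class on $\cM^*$.

Let $h:X\to Z$ be the fibration defined by $A+M$. Then $Z\to Y$ is birational, and $A$, $M$ and the period map descend to $Z$. The next statement contains a case of the canonical bundle formula, which we prove together with the additional information that we need.

\begin{proposition}\label{prop:cbf}
The sequence \eqref{eq:vertical} is exact in codimension one on $X$. There is a log canonical pair $(Z,B)$ with $K_Z+B\sim_\Q A-M$ and with the following properties.
\begin{enumerate}
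\item The image of a stratum of $\Delta$ is either $Z$ or a log canonical center.
\item At the generic point of every divisor of $X$ whose image has codimension at most one, $(E/\cF)^\vee$ is the pull-back of the orbifold cotangent sheaf of $(Z,B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The generic Albanese torsor has finite order. So the period map lifts to a rational map $a$ from $X$ to the universal abelian scheme over $\cM$, which on a general fiber is the Albanese map followed by an isogeny. Choose rational functions $\phi_1,\dots,\phi_r$ on $X$ which restrict to a basis of characters on the general toric fiber.

Let $w$ be a prime divisor on a smooth model of $Z$, with local coordinates $t,y_2,\dots,y_d$ and equation $t=0$. Choose a frame $\eta_1,\dots,\eta_g$ of the canonical extension of $\cH^\vee$ at its generic point, and view the $\eta_j$ as relative forms by means of $a$. Put
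$$
\Phi_w=d\log t\wedge dy_2\wedge\dots\wedge dy_d\wedge\eta_1\wedge\dots\wedge\eta_g\wedge d\log\phi_1\wedge\dots\wedge d\log\phi_r .
$$
Let $P$ be a prime divisor over $X$ whose valuation restricts to $e_Pw$. The $\eta_j$ lift to logarithmic forms on a toroidal compactification of the universal abelian scheme \cite[Theorem~VI.1.1]{FC}. Hence $\Phi_w$ is a product of $n$ forms which are logarithmic along $P$, and $\ord_P\Phi_w\ge-1$. Equality holds for some $P$. Indeed, the abelian scheme has a semi-abelian model at $w$, and we may take for $P$ any divisor lying, under the generically finite map $(a,\phi)$, over the product of its special fiber with $T$.

On a general fiber, $\Phi_w$ generates the relative logarithmic canonical bundle. So a generator of $\OO_X(mA)$ over the generic point of the center of $w$ has the form $\psi\Phi_w^m$ with $\psi\in\C(Z)$. Put $\ell(w)=w(\psi)/m$. The log discrepancy of $P$ with respect to $(X,\Delta)$ is
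\begin{equation}\label{eq:disc}
\ell(P)=e_P\,\ell(w)+(1+\ord_P\Phi_w).
\end{equation}
Choosing $P$ with $\ord_P\Phi_w=-1$ gives $\ell(w)\ge0$. It follows that if $\ell(P)=0$, then $\ell(w)=0$ and $\ord_P\Phi_w=-1$.

Now let $P\not\subset\Delta$ be a vertical prime divisor of $X$. By Proposition~\ref{prop:killing}, near a general point of $P$ there are holomorphic fields of $\fn$ consisting of a basis of $\ft$ and lifts of a frame of $\cH$. Contracting $\Phi_w$ with them gives a unit times $d\log t\wedge dy_2\wedge\dots\wedge dy_d$, which has a pole along $P$. So again $\ord_P\Phi_w=-1$, and \eqref{eq:disc} gives $\ell(w)=1/e_P$.

For every vertical prime divisor $P\subset X$, the $n$ factors of $\Phi_w$ therefore form a basis of $\Omega^1_X(\log P)$ at the generic point of $P$. In suitable coordinates on $X$ we have $t=x_1^{e_P}$ and $y_i=x_i$, so $\cF$ is spanned by $\partial_{x_{d+1}},\dots,\partial_{x_n}$. The forms $\eta_j$ and $d\log\phi_j$ are then a coframe of $\cF$. This proves the first assertion.

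Set $B=\sum_{w\subset Z}(1-\ell(w))w$. The coefficient of $w$ is $1$ or $1-1/e_P$, according as a divisor $P\subset X$ dominating $w$ lies in $\Delta$ or not. The same coordinates give (2). By the definition of $\ell$, we have $K_Z+B\sim_\Q A-M$, and $\ell(w)$ is the log discrepancy of $w$ with respect to $(Z,B)$ for every $w$. So the pair is log canonical. Applying \eqref{eq:disc} to the blow-up of a stratum gives (1).
\end{proof}

\begin{proposition}\label{prop:big}
We have $Z=Y$, and $D:=K_Y+B$ is nef and big. The sheaf $E/\cF$ is semistable of negative slope with respect to $\alpha:=D^{d-1}H^{n-d}$.
\end{proposition}

\begin{proof}
Suppose that $K_Z+B$ has a negative extremal ray. By Fujino's cone theorem \cite[Theorem~1.5(iii)]{Fu}, the ray is spanned by the closure of the image of a nonconstant map from $\mathbb A^1$ to an open log canonical stratum. By Proposition~\ref{prop:cbf}(1), the preimage in $Z$ of any closed boundary stratum of $\cM^*$ is a union of log canonical centers. Intersections of such centers are unions of centers, so each open log canonical stratum maps into a single stratum of $\cM^*$. These strata are hyperbolic, so $M$ vanishes on the ray. This is impossible because $A$ is nef. Hence $A-M$ is nef. In particular $M$ vanishes on every curve on which $A$ vanishes, and $Z=Y$.

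Let $\beta$ be a product of $d-1$ nef classes for which the orbifold cotangent sheaf of $(Y,B)$ is semistable. Then $E/\cF$ is semistable with respect to $\beta H^{n-d}$. Indeed, a destabilizing subsheaf could be restricted to a general complete intersection of dimension $d$, which is generically finite over $Y$. By Proposition~\ref{prop:cbf}(2), it would destabilize the pull-back of the orbifold sheaf to a finite cover of $Y$, and semistability is preserved by finite covers. In view of (P2), it remains to prove that $D$ is big.

Suppose that $D$ has numerical dimension $k<d$, and take $\beta=D^kA^{d-1-k}$. Then $D\cdot\beta=0$ and $M\cdot\beta=A\cdot\beta>0$. By (P1) and the preceding paragraph, $E/\cF$ is semistable of slope zero with respect to $\beta H^{n-d}$. The maximal destabilizing subsheaf $\cS\subset\cW^0$ has positive slope, while $\mu_{\max}(\cH)\le0$ by (H1). So the Higgs field $\cS\otimes E/\cF\to\cH$ vanishes. Thus $\cS$ is a Higgs subsheaf of positive degree, contrary to (H1).
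\end{proof}

From now on degrees are taken with respect to $\alpha$. Let $W_u\subset W$ be the largest unitary local subsystem. It is a real subvariation with zero Higgs field. Let $W_v$ be its orthogonal complement. The local systems $W_v$ and $W_u^\vee\simeq W_u$ have no common constituent, so $[W_u,W_v]=0$. Let $E^2\subset\cF$ be the saturated subsheaf which is generically the preimage of $\cH_u$, and consider the filtration
\begin{equation}\label{eq:flag}
E=E^0\supset E^1=\cF\supset E^2.
\end{equation}

\begin{lemma}\label{lem:slopes}
Every nonzero subsheaf of $\gr W_v$ killed by $\theta$ has negative degree. If $s<0$ is the slope of $E/\cF$, then the slopes of $\cH_v$ lie in the open interval $(s,0)$. The sheaf $E^2$ is semistable of degree zero.
\end{lemma}

\begin{proof}
Let $\cS\subset\gr W_v$ be saturated, killed by $\theta$, and of nonnegative degree. Let $\Theta$ be the current of (H1) with its divisorial part removed. The class of $\Theta$ is pseudoeffective on every prime divisor \cite{Bou}. Since $D-\varepsilon A$ is $\Q$-effective for some $\varepsilon>0$, we get
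$$
0\ge-\deg\cS\ge\Theta\cdot D^{d-1}H^{n-d}\ge\varepsilon^{d-1}\,\Theta\cdot A^{d-1}H^{n-d}.
$$
The class $A^{d-1}H^{n-d}$ has a semipositive representative which is strictly positive over $Y^\circ$. So $\Theta$ vanishes there. By (H1), $\cS$ defines a unitary subsystem of $W_v$, and $\cS=0$.

In particular $\mu_{\max}(\cH_v)<0$, and by duality $\mu_{\min}(\cW^0_v)>0$. Let $\mathcal Q$ be the semistable quotient of $\cH_v$ of minimal slope. The map $\cW^0_v\otimes E/\cF\to\mathcal Q$ is nonzero, since otherwise $\mathcal Q$ would be a Higgs quotient of $\gr W_v$ of negative degree. Hence $\mu(\mathcal Q)\ge\mu_{\min}(\cW_v^0)+s>s$. Finally, in codimension one $E^2$ is an extension of the unitary flat bundle $\cH_u$ by a trivial bundle.
\end{proof}

Thus the Harder--Narasimhan filtration of $E$ refines \eqref{eq:flag}. The next lemma uses the irreducibility of $G$ in an essential way.

\begin{lemma}\label{lem:lie}
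Let $\lambda\in\fg$ be semisimple, with eigenvalues on $V$ in $[s,0]$, where $s<0$ is an eigenvalue. Let $V_0$ be the $s$-eigenspace, $V_2$ the kernel, and $V_1$ the sum of the other eigenspaces. Put
$$
\fb=\{x\in\fg:\ xV\subset V_1+V_2,\ \ xV_1\subset V_2,\ \ xV_2=0\}.
$$
If $V_1\subset\fb V+V_2$, then the operator $\nu$ which acts by $j$ on $V_j$ belongs to $\fg$.
\end{lemma}

\begin{proof}
If $V_1=0$, then $\nu=2-2\lambda/s$. Assume $V_1\ne0$. Choose a Cartan subalgebra containing $\lambda$, and positive roots which are nonnegative on $\lambda$. The space $\fb$ is normalized by the Borel subalgebra and is a sum of root spaces. A root vector of $\fb$ is homogeneous for $\nu$: it has degree $2$ if its $\lambda$-weight is $-s$, and degree $1$ otherwise. The opposite root vector is its adjoint for a Hermitian form which makes the weight spaces orthogonal, so it is homogeneous too. Let $\fh$ be generated by all these root vectors and by the centralizer $\fg_\lambda$ of $\lambda$. It is a reductive subalgebra of maximal rank, normalized by $\nu$.

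The space $V_0$, and $V_2$ if it is nonzero, are extreme eigenspaces, so they are irreducible under $\fg_\lambda$. The hypothesis gives $V_1\subset\fb V_0$. The nonzero space $\fb V=\fb(V_0+V_1)$ is stable under the Borel subalgebra, so it contains the highest weight vector, which lies in $V_2$ when $V_2\ne0$. Hence $V_0$ generates $V$ under $\fh$. It lies in one irreducible summand, so $\fh$ acts irreducibly.

By Schur's lemma, the center of the connected group of $\fh$ consists of homotheties. A connected reductive subgroup of maximal rank is the identity component of the centralizer of its center \cite{BdS}. Therefore $\fh=\fg$. So $\nu$ normalizes $\fg$ and acts on it by an inner derivation. By Schur's lemma again, $\nu\in\fg$.
\end{proof}

\begin{proposition}\label{prop:grading}
There is $\nu\in\fg$, with eigenspaces $V_0,V_1,V_2$ for the eigenvalues $0,1,2$, such that in codimension one the filtration \eqref{eq:flag} has the form $V\supset V_1+V_2\supset V_2$ in suitable frames of $\cP$.
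\end{proposition}

\begin{proof}
The Harder--Narasimhan filtrations of the bundles $\cP(R)$ are compatible with direct sums and tensor products. At a very general point they define an exact tensor filtration on the representations of $G$, and such a filtration is split by a rational cocharacter $\lambda$ \cite[IV.2]{SR}. The eigenvalues of $\lambda$ on $V$ are the slopes of $E$. The $G$-orbit of the corresponding flag is closed. Hence, in codimension one, the Harder--Narasimhan filtration of $E$ is a reduction of $\cP$ to the parabolic subgroup of $\lambda$. By Lemma~\ref{lem:slopes}, it remains to check the hypothesis of Lemma~\ref{lem:lie}.

The module $(V_1+V_2)/(\fb V+V_2)$ defines a quotient $\mathcal C$ of $\cH_v$. Its graded pieces are direct summands of Harder--Narasimhan factors of negative slope. So $\deg\mathcal C<0$ unless the module is zero. On the other hand, let $u\in\fa_x$ lie over $\cW^0_{v,x}$. Its linear part belongs to $\fg$ by Proposition~\ref{prop:killing}. It belongs to $\fb$ by the description of linear parts in Section~\ref{sec:fibers}, because $[W_u,W_v]=0$. So the image of the Higgs field dies in $\mathcal C$. Thus $\mathcal C$ is a Higgs quotient of $\gr W_v$, and $\deg\mathcal C\ge0$.
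\end{proof}

\section{Residues of the Cartan connection and Hodge bundles}\label{sec:residues}

For $d=0$ we put $E^2=E$ and $\nu=2$. For $d=n$ we put $\cF=0$ and $\nu=0$. Weights refer to the action of $\nu$, and $\fg^j$ and $\fs^j$ denote the weight spaces.

\begin{lemma}\label{lem:frame}
Let $d<n$, let the pair be prepared, and fix a scale. Near a general point there is a normalized frame, invariant under $\ft$ and adapted to \eqref{eq:flag}, in which $\omega(V_j)\subset\fs^{\ge j}$ for all $j$. In particular the distinguished connections preserve \eqref{eq:flag}, and $\gamma(\xi)$ and $\omega(\xi)$ are nilpotent for $\xi\in\ft$.
\end{lemma}

\begin{proof}
Near $x$, each of $E^1$ and $E^2$ is framed by fields of the abelian algebra $\fc$ of \eqref{eq:c}. For $E^2$ this holds because $W_u$ is a real subvariation. Choose an adapted normalized frame along a transversal to $\cF$, and transport it by the flows of $\fc$. By Proposition~\ref{prop:killing}, this gives an adapted normalized frame $e$ commuting with $\fc$.

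For $v\in V_j$ with $j\ge1$, we have $e(v)=\sum\varphi_i\xi_i$, where the $\xi_i\in\fc$ are sections of $E^j$ and the $\varphi_i$ are constant along $\cF$. So $[e(u),e(v)]$ lies in $E^j$, and it vanishes if $u\in V_1+V_2$. This says that the structure function $c$ has only components of nonnegative weight. It is also constant along $\cF$. By equivariance, $\gamma=\Pi(c)$ has both properties. The curvature
$$
e(u)\gamma(v)-e(v)\gamma(u)-\gamma(c(u,v))+[\gamma(u),\gamma(v)]
$$
then has nonnegative weights, because $e(u)\gamma=0$ for $u\in V_1+V_2$. Hence so does $\mathsf P$. The assertions follow from \eqref{eq:cartan}, since $\xi$ is a section of $E^2$.
\end{proof}

\begin{proposition}\label{prop:residues}
For any $d$, the residues of $\omega$ and of the distinguished connections are nilpotent. If $G$ is of affine type, then $d=0$.
\end{proposition}

\begin{proof}
Let $\Delta_i$ be a component of $\Delta$, and let $\pi:X'\to\Delta_i$ be the projective closure of its normal bundle. Let $\Delta'$ consist of the zero section, the section at infinity, and the preimage of the other components of $\Delta$. The Lie algebroid $E|_{\Delta_i}$ is the sheaf of $\C^*$-invariant logarithmic fields on $X'$, and $T_{X'}(-\log\Delta')=\pi^*(E|_{\Delta_i})$. So $(X',\Delta')$ has a logarithmic $G$-structure, and $K_{X'}+\Delta'=\pi^*(A|_{\Delta_i})$ is semiample and not big.

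Scales, normalized frames and structure functions restrict from $X$ to $\Delta_i$ and pull back to $X'$. Hence the residues along $\Delta_i$ are $\gamma(\xi)$ and $\omega(\xi)$, computed on $X'$ in a $\C^*$-invariant frame, where $\xi$ is the Euler field. Their conjugacy classes do not depend on the invariant frame. The closures of the $\C^*$-orbits are rational curves in the Iitaka fibers of $X'$, so in a general fiber they lie in the toric fibers of Proposition~\ref{prop:fiber}. Thus $\xi\in\ft$. Lemma~\ref{lem:frame}, applied to a prepared cover of $X'$, shows that the residues are nilpotent at general points, and therefore everywhere.

In affine type the distinguished connection is global. It induces a connection without poles on $\det E$, so $A\equiv0$.
\end{proof}

Assume from now on that $d>0$, so that $G$ is of Hermitian type, and that the pair is prepared if $d<n$. Let $Q\subset G$ be the parabolic subgroup with Lie algebra $\fg^{\ge0}$, and let $L$ be its Levi subgroup, with Lie algebra $\fg^0$.

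\begin{lemma}\label{lem:subbundle}
The sheaves $E^1$ and $E^2$ are subbundles of $E$ on all of $X$.
\end{lemma}

\begin{proof}
Near a point $x$, let $\sigma$ be a local generator of $\det E^j$, viewed as a section of an exterior power of $E$. We must show that $\sigma(x)\ne0$. For a distinguished connection, Lemma~\ref{lem:frame} gives $\nabla\sigma=\beta\otimes\sigma$ with a logarithmic form $\beta$. The residues of $\beta$ are eigenvalues of nilpotent operators, so $\beta$ is holomorphic.

Restrict to a disc through $x$, transverse to all branches of $\Delta$, on which $\sigma=t^k\sigma_0$ with $\sigma_0(0)\ne0$. Then $-k$ is an eigenvalue of the sum of the residues at $x$. If $x\in\Delta$, this sum is the residue along the exceptional divisor of the blow-up of the smallest stratum through $x$. The blow-up satisfies our hypotheses, so the sum is nilpotent by Proposition~\ref{prop:residues}. Hence $k=0$.
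\end{proof}

Since $G/Q$ is complete, \eqref{eq:flag} defines a reduction $\cP_Q$ over $X$. Let $\cP_L$ be the induced $L$-bundle, and let $\vartheta_0:E\to E/\cF=\cP_L(V_0)$ be the projection. By Proposition~\ref{prop:cbf}, the bundles $\cP_L(V_1)$ and $\cH_v$ are isomorphic in codimension one, hence everywhere. The nonnegative weight spaces of $\fs$ are
$$
\fs^0=V_0\oplus\fg^0\oplus V_0^\vee,\qquad\fs^1=V_1\oplus\fg^1,\qquad\fs^2=V_2\oplus\fg^2 .
$$

\begin{proposition}\label{prop:hodge}
Let $0<d<n$. Then $\fg^2=0$, $V_1\ne0$, $W_u=0$ and $E^2=\ft\otimes\OO_X$. There is an isomorphism of graded Higgs bundles
$$
(\gr W,\theta)\simeq(\cP_L(\fs^1),\ad\vartheta_0)
$$
under which the bracket $\wedge^2W\to\ft$ corresponds, up to sign, to $\wedge^2\fs^1\to V_2$.
\end{proposition}

\begin{proof}
Two distinguished connections differ by $v\mapsto[v,\Upsilon]$, with $\Upsilon\in V_0^\vee$. Both $v$ and $\Upsilon$ lie in $\fs^{\ge0}$, so $[v,\Upsilon]$ has trace zero on the ideal $\fs^1\oplus\fs^2$. The distinguished connections therefore induce a single global connection on $\det\cP_Q(\fs^1\oplus\fs^2)$. It has no poles by Proposition~\ref{prop:residues}. As $c_1(E^2)=0$, we obtain
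\begin{equation}\label{eq:c1}
c_1(\cP_L(\fg^1))+c_1(\cP_L(\fg^2))=c_1(\cW^0_v)\quad\text{in }H^2(X,\R).
\end{equation}

Taking linear parts modulo $\fg^2$ defines a map $\iota:\cW_v^0\to\cP_L(\fg^1)$ over $U^\circ$. The $L$-module $\fg^1$ is a direct summand of $\Hom(V_0,V_1)\oplus\Hom(V_1,V_2)$, and the two components of $\iota$ are the Higgs field and the bracket. So $\iota$ is holomorphic on $X$, and $\theta$ kills its kernel. The same inclusion, together with $\fg^2\subset\Hom(V_0,V_2)$ and Lemma~\ref{lem:slopes}, shows that all slopes of $\cP_L(\fg^1)$ and $\cP_L(\fg^2)$ are positive. Now \eqref{eq:c1} gives
$$
(-\deg\ker\iota)+\deg\coker\iota+\deg\cP_L(\fg^2)=0.
$$
Each term is nonnegative, and is positive unless the corresponding sheaf has rank zero. Hence $\fg^2=0$ and $\iota$ is generically bijective. By \eqref{eq:c1}, $\det\iota$ is a nonzero section of a numerically trivial line bundle. So $\iota$ is an isomorphism.

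Since $V$ is irreducible, $V_1=\fg^1V_0$ and $V_2=\fg^1V_1$. In particular $V_1\ne0$. Linear parts map $\cF$ into $\ft$, so $E^2$ is generically spanned by $\ft$. Thus $W_u=0$, and $E^2=\ft\otimes\OO_X$ by Proposition~\ref{prop:cbf}. The required isomorphism is $\pm\iota$ on $\cW^0$ and the identity on $\cH$.
\end{proof}

For $d=n$ the variation of Hodge structure comes from stability instead.

\begin{proposition}\label{prop:general}
If $d=n$, then $(\cP(\fs),\ad\vartheta_0)\simeq(\gr\VV,\theta)$ for a polarized complex variation of Hodge structure $\VV$ on $U$ with unipotent local monodromy.
\end{proposition}

\begin{proof}
We first note that $[V,[V,\eta]]=V$ for every nonzero $\eta\in V^\vee$. Indeed, the pairs $([\eta],[\zeta])$ of lines in $V^\vee$ with $\zeta([V,[V,\eta]])=0$ form a closed $G$-invariant set. If it were nonempty, it would contain a point fixed by a Borel subgroup. Then $\eta$ and $\zeta$ would both be highest root vectors, and the associated $\mathfrak{sl}_2$ gives a contradiction.

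By (P2), the bundles $E$, $\cP(\fg)$ and $E^\vee$ are semistable with respect to $A^{n-1}$, of slopes $-\delta$, $0$ and $\delta$, where $\delta=A^n/n$. A graded Higgs subsheaf $\cS_{-1}\oplus\cS_0\oplus\cS_1$ of $\cP(\fs)$ has degree at most $\delta(\rk\cS_1-\rk\cS_{-1})$. If it is nonzero, then $\cS_{-1}\ne0$. If $\cS_1\ne0$, then $\rk\cS_{-1}=n$. If $\rk\cS_1=n$, the subsheaf has full rank, because $[V,V^\vee]=\fg$. Any Higgs subsheaf has the same rank and degree as its associated graded subsheaf. So $\cP(\fs)$ is stable with respect to $A$.

Nonzero Higgs subsheaves of smaller rank have degree at most $-1$, and their degrees against the classes $A^iH^{n-1-i}$ are bounded above. Hence $\cP(\fs)$ is stable with respect to $A+\varepsilon H$ for small $\varepsilon>0$. Its first Chern class is zero. Lemma~\ref{lem:chern} and Proposition~\ref{prop:residues}, applied to the adjoint bundle of $\omega$, give $\ch_2\cdot(A+\varepsilon H)^{n-2}=0$. By Mochizuki's correspondence \cite{Mo}, a stable logarithmic system of Hodge bundles with these vanishing numbers underlies a polarized variation. The parabolic structure is trivial and the Higgs residues are nilpotent, so the local monodromy is unipotent.
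\end{proof}

\section{Classification when \texorpdfstring{$K_X+\Delta$}{KX+Delta} is not numerically trivial}\label{sec:class}

Let $\widehat Q=\widehat L\ltimes N\subset\Aut^0(S)$ be the parabolic subgroup with Lie algebra $\fs^0\oplus(\fs^1\oplus V_2)$. Let $\fm$ be the simple ideal of $\fs^0$ generated by $V_0$ and $V_0^\vee$. The orbit $\widehat Q\cdot0$ is open in $S$ and contains $V$. It fibers in $N$-orbits over the compact Hermitian symmetric space $S_0=\widehat L\cdot0$ of $\fm$. Over the cell $V_0\subset S_0$, this fibration is the linear projection $V\to V_0$. Let $\cD_0\subset V_0$ be the bounded domain dual to $S_0$, and put
$$
\Omega=\cD_0\times V_1\times V_2 .
$$
If $d<n$, put $\VV=W$ and $R=\fs^1$. If $d=n$, let $\VV$ be given by Proposition~\ref{prop:general} and put $R=\fs$. In both cases $\gr\VV=\cP_L(R)$. The group $\widehat L$ acts faithfully on $R$; for $d<n$ this holds because $\fs^1$ and its dual $\fs^{-1}$ generate $\fs$.

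\begin{lemma}\label{lem:period}
The flat connection of $\VV$ is an $\widehat L$-connection $\nabla_0=\nabla^h+\vartheta_0+\theta^*$, where $\nabla^h$ is a connection on $\cP_L$ and $\theta^*$ has values in $V_0^\vee$. It defines a holomorphic submersion from the universal cover $\widetilde U$ to $\cD_0$, with differential $\vartheta_0$. If $d<n$, then $\fm$ preserves a symplectic form on $\fs^1$.
\end{lemma}

\begin{proof}
The reductive group $\widehat L$ is the stabilizer of its invariant tensors on $R$. Each such tensor gives a section $\tau$ of a tensor bundle of $\gr\VV$, of Hodge degree zero and killed by $\theta$. The current of (H1) for $\OO_X\tau$ has trivial class, so it vanishes. Hence $|\tau|$ is constant, $\nabla^h\tau=0$ and $\theta^*\tau=0$. Since $\nabla^h$ preserves the Hodge degree and $\theta^*$ raises it by one, the first assertion follows.

As $\vartheta_0$ is surjective, at every point $V_0^\vee$ is the adjoint of $V_0$ for the Hodge metric. So $\fm$ is self-adjoint and is generated by the values of $\theta$ and $\theta^*$. In particular it preserves the alternating polarization of $W$. The elements of $\cP_L(\fm)$ which are skew for the flat Hermitian form of $\VV$ give a flat real form of $\fm$. At each point, the Hodge grading is the Harish-Chandra decomposition of this real form. Therefore the period map $\widetilde U\to S_0$ of $\nabla_0$ takes values in the corresponding symmetric domain. After a translation by $\widehat L$, this domain is $\cD_0$.
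\end{proof}

\begin{lemma}\label{lem:list}
If $0<d<n$, then $(\cD_0,\dim V_1,\dim V_2)$ appears in the table of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Since $\fg^2=0$ and $V_1\ne0$, the component of $\nu$ in each simple factor of $\fg$ is zero or minuscule, and not all of these components vanish. We list the possibilities and impose that $\fs^1$ is a symplectic $\fm$-module.

\emph{Type $\mathrm I_{p,q}$.} Here $V=\C^p\otimes\C^q$. On the two factors, $\nu$ has eigenvalues $0$ and $1$, the latter with multiplicities $k<p$ and $l<q$. Then $\fm=\mathfrak{sl}_m$ with $m=p+q-k-l$, and $\fs^1$ is the sum of $l$ copies of $\C^m$ and $k$ copies of its dual. It is symplectic only if $k=l$ or $m=2$.

\emph{Type $\mathrm{II}_p$.} Here $V=\wedge^2\C^p$, and $1$ has multiplicity $j$ on $\C^p$, with $0<j<p$. If $p-j\ge3$, then $\fs^1$ is the sum of $j$ copies of the vector representation of $\fm=\mathfrak{so}_{2(p-j)}$, so $j$ is even. If $p-j=2$, we get the disc. If $p-j=1$, then $\fm=\mathfrak{sl}_p$ and $\fs^1\simeq\wedge^2\C^p$, which is not symplectic.

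\emph{Type $\mathrm{III}_p$.} Here $V=\mathrm{Sym}^2\C^p$, and all possibilities are in the table.

\emph{Type $\mathrm{IV}_n$.} The dimensions of $V_0,V_1,V_2$ are $(1,n-2,1)$, or $(m,m,0)$ with $n=2m$. In the second case $\fm=\mathfrak{sl}_{m+1}$ and $\fs^1\simeq\wedge^2\C^{m+1}$, which is not symplectic.

\emph{Type $E_6$.} The dimensions are $(5,10,1)$, $(1,10,5)$ or $(8,8,0)$. In the last case $\fs^1$ is a half-spin representation of $\fm=\mathfrak{so}_{10}$, which is not self-dual.

\emph{Type $E_7$.} The dimensions are $(10,16,1)$ or $(1,16,10)$.
\end{proof}

\begin{proposition}\label{prop:flat}
The period map lifts to a local isomorphism of $G$-structures $\mathrm{dev}:\widetilde U\to\Omega$, equivariant for a homomorphism $\pi_1(U)\to\widehat Q$.
\end{proposition}

\begin{proof}
For $d=n$ this is Lemma~\ref{lem:period}. Let $d<n$. Choose a $C^\infty$ equivariant section of $\cP_Q\to\cP_L$ over $X$. The holomorphic structure of $\cP_Q$ then becomes $\bar\partial+b$, where $b$ is a $(0,1)$-form with values in $\cP_L(\fg^1)=\cW^0$. The identity of $E$ becomes $\vartheta=\vartheta_0+\vartheta_1+\vartheta_2$, where $\vartheta_j$ is a smooth logarithmic $(1,0)$-form with values in $\cP_L(V_j)$. Since $\vartheta$ is holomorphic,
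\begin{equation}\label{eq:MC}
\bar\partial b=0,\qquad\bar\partial\vartheta_1+[\vartheta_0,b]=0,\qquad\bar\partial\vartheta_2+[b,\vartheta_1]=0 .
\end{equation}

The first two equations say that $b+\vartheta_1$ is a cocycle in $\gr_F^0$ of the Dolbeault resolution of the logarithmic de Rham complex of $W$. By (H3), it defines a class in $\gr^0_FH^1(U,W)$. Lift this class to the summand $\bigoplus_qI^{0,q}$ of Deligne's bigrading, and represent the lift by a $\nabla_0$-closed form $\kappa$ in $F^0$ of the resolution. After subtracting $\nabla_0u$ for a suitable smooth section $u$ of $\cW^0$, we have
$$
\kappa^{0,1}=b,\qquad\kappa^{1,0}\equiv\vartheta_1\pmod{\cW^0}.
$$

Consider the closed $\ft$-valued form $\rho=d\vartheta_2+\tfrac12[\kappa,\kappa]$. By \eqref{eq:MC} and $[\cW^0,\cW^0]=0$, it has type $(2,0)$. So it is a holomorphic logarithmic form. As $\ft$ has type $(-1,-1)$, the class of $\rho$ lies in $F^1H^2(U,\ft)=\bigoplus_{p\ge1}I^{p,q}$. This class is also half the cup square of $[\kappa]$. Deligne's bigrading is functorial and compatible with tensor products, so the class lies in $\bigoplus_qI^{0,q}$. It is therefore zero. Logarithmic forms inject into cohomology \cite{Del71}, so $\rho=0$.

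The bracket $\wedge^2W\to\ft$ is flat and surjective, so $\nabla_0$ induces the trivial connection on $\cP_L(V_2)=\ft\otimes\OO$. We have thus shown that $\nabla_0+\kappa+\vartheta_2$ is a flat connection on the smooth bundle $\cP_L\times_L\widehat Q$ over $U$. In a flat trivialization over $\widetilde U$, the reduction $\cP_L$ defines a map $\mathrm{dev}:\widetilde U\to\widehat Q\cdot0$ which lifts the period map. In the frames of $\cP_L$, its differential is the $V$-component of the connection, which is $\vartheta$. So $\mathrm{dev}$ is holomorphic and sends frames of $\cP$ to frames of the $G$-structure of $S$.
\end{proof}

\begin{proposition}\label{prop:complete}
The map $\mathrm{dev}:\widetilde U\to\Omega$ is bijective.
\end{proposition}

\begin{proof}
Fix a smooth metric $|\cdot|$ on $E$ over $X$, and a smooth splitting of \eqref{eq:flag}. The function $\varrho$ of (H2) is proper on $U$, and $d\varrho$ is bounded for $|\cdot|$.

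The invariant metric of $\cD_0$ pulls back to a constant multiple of the Hodge metric $\|\cdot\|$ on $E/\cF\subset\cP_L(\fm)$. The bundle $\cP_L(\fm)$ comes from a subvariation of $\End\VV$ with three Hodge degrees. Applying (H2) to its dual gives $|v|\le C\varrho\|v\|$ on $E/\cF$. So along the horizontal lift of a path of unit speed in $\cD_0$, we have $|\dot\varrho|\le C'\varrho$. The lift stays in a compact subset of $U$ for finite time, and therefore exists along the whole path. By Ehresmann's argument, $\widetilde U\to\cD_0$ is a smooth fiber bundle. Its fibers are connected because $\cD_0$ is simply connected.

On one such fiber, the $V_1$-component of $\mathrm{dev}$ has differential $\cF\to\cH$, and the Hodge metric of $\cH$ is constant. The same argument, with (H2) applied to $W$, shows that this component is a fiber bundle over $V_1$ with connected fibers. These fibers are the leaves of $E^2$. They are the orbits of $\ft$, whose fields are complete because they are logarithmic on $X$. Each orbit maps equivariantly, hence bijectively, onto $V_2$.
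\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $d=0$ is Corollary~\ref{cor:zero}, and the converse is Proposition~\ref{prop:models}. Let $d>0$. Then $G$ is of Hermitian type by Proposition~\ref{prop:residues}, and $\widetilde U\simeq\Omega$ by Propositions~\ref{prop:flat} and~\ref{prop:complete}. The table is given by Lemma~\ref{lem:list}.

Suppose $d<n$. Regard $\Gamma=\pi_1(U)$ as a subgroup of $\widehat Q$. Its image $\Gamma_0$ in $\widehat L$ is the monodromy group of $W$. It acts freely and properly on the Siegel space, hence on $\cD_0$. So $U\to\Gamma_0\backslash\cD_0$ is a fiber bundle. Its fibers are the leaves of $\cF$, and have fundamental group $\Gamma\cap N$. A general fiber is the interior of an Iitaka fiber.

Let $\delta\in\Gamma\cap N$, represented by a loop in the fiber over a general point $y$. Up to sign, the image of $\delta$ in $\fs^1=W$ is $\int_\delta\kappa$. Modulo $\cW^0_y$ this equals $\int_\delta\vartheta_1$, which is the class of $\delta$ in the homology of the abelian variety. Since $W_u=0$, we have $\bigcap_y\cW_y^0=0$, so the two elements of $W$ are equal. Thus $\Gamma\cap N$ is an extension of a lattice in $W_\R$ by the lattice $\Z^r\subset\ft=V_2$. This gives the fibration described in (3).

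Finally, by the Schwarz lemma, the pull-back $\omega_0$ of the K\"ahler form of $\cD_0$ is dominated by a Poincar\'e-type metric on $U$. Hence $\int_U\omega_0^d\wedge\omega_H^{n-d}$ is finite for a K\"ahler form $\omega_H$ on $X$. By Fubini's theorem the base has finite volume. This also covers the case $d=n$.
\end{proof}

\section{The boundary and two examples}\label{sec:boundary}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
By Theorem~\ref{thm:main}, the logarithmic Cartan connection $\omega$ is flat. Its residues are nilpotent by Proposition~\ref{prop:residues}, so it is the canonical extension of its monodromy \cite{Del70}. In a suitable local trivialization it is therefore $\sum N_i\,dz_i/z_i$, with commuting nilpotent constants $N_i\in\fs$. The developing map is then $\exp(\sum\log z_i\cdot N_i)\Psi(z)$, where $\Psi$ is a holomorphic map to $S$.

Write $z''=(z_{k+1},\dots,z_n)$ and $\psi(z'')=\Psi(0,z'')$. The Cartan condition at the origin says that the values of the $N_i$ at $\psi(0)$, together with the partial derivatives of $\psi$, form a basis of $T_{\psi(0)}S$. By the inverse function theorem,
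$$
\Psi(z)=\exp\Bigl(\sum a_i(z)N_i\Bigr)\psi(u(z))
$$
with $a_i$ and $u$ holomorphic and $u(0,z'')=z''$. The functions $z_ie^{a_i(z)}$ and $u(z)$ are the required coordinates.
\end{proof}

The torus bundle in case (1) need not be semi-abelian, even for a conformal structure with trivial conformal line bundle. So the semi-abelian uniformization of \cite{CM} does not hold without its additional hypotheses.

\begin{example}
On $\C^3\times\C^3$ consider the complex metric $\sum dz_i\,dw_i$. Let $\Gamma$ be generated by the translations of $w$ by $\Z^3$ and by the maps
$$
(z,w)\longmapsto\bigl(z+p,\ w+\bar p\times z+\tfrac12\bar p\times p\bigr),\qquad p\in\Z[i]^3,
$$
where $\times$ is the bilinear cross product. These maps are isometries. The composite of the maps for $p$ and $p'$ differs from the map for $p+p'$ by the translation $\mathrm{Re}(\bar p\times p')\in\Z^3$. The quotient is thus a principal $(\C^*)^3$-bundle over $(\C/\Z[i])^3$. The metric is invariant under the torus, so it extends to a nondegenerate logarithmic tensor on the associated $(\mathbb P^1)^3$-bundle. The commutators are the translations by $2\,\mathrm{Re}(\bar p\times p')$. Hence $\Gamma$ is not virtually abelian, and no finite \'etale cover of the quotient is semi-abelian.
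\end{example}

Minimality cannot be dropped from Theorem~\ref{thm:main}, even when $K_X+\Delta$ is effective.

\begin{example}
Let $X$ be the blow-up of an abelian $n$-fold at a point, and let $\Delta$ be the exceptional divisor. As observed in \cite{Dr}, $T_X(-\log\Delta)\simeq\OO_X(-\Delta)^{\oplus n}$. So the pair has a logarithmic $G$-structure for every $G$. Here $K_X+\Delta=n\Delta$ is not nef, and $\widetilde U$ is the complement of a lattice in $V$. For odd $n\ge3$, this pair is also missing from the non-nef list of \cite{CM}. Its extremal curves lie inside $\Delta$, whereas the argument there starts from an extremal curve meeting $U$. No result of \cite{CM} has been used above.
\end{example}

\end{document}
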